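\documentclass[11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\Paths}{\mathsf{P}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{A short proof of the quenched scaling limit for biased random walks on heavy tailed conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
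Fribergh and Kious found the annealed scaling limit, of Fractional Kinetics type, of the biased random walk on $\Z^d$ among i.i.d.\ conductances with tail index $\gamma\in(0,1)$. The quenched limit is due to Fribergh, Lions and Scali for $d\ge5$ and to De Ambroggio and Scali for $2\le d\le4$. We give a short proof for all $d\ge 2$. It rests on one concentration inequality for functions of the regeneration blocks, which treats space and time together.
\end{abstract}

\section{Introduction}

A random walk in random environment can be slowed down by traps even when it is transient in a given direction. The biased walk among i.i.d.\ conductances on $\Z^d$, $d\ge2$, is one of the best understood examples. Its speed is positive for uniformly elliptic conductances \cite{Shen}, and in general it vanishes exactly when the conductances have infinite mean \cite{Fri}. For regularly varying tails of index $\gamma\in(0,1)$, Fribergh and Kious \cite{FK} identified the scaling limit under the annealed law.

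The passage from annealed to quenched limits has a long history. Bolthausen and Sznitman \cite{BS} reduced it to the concentration of quenched expectations, and Mourrat \cite{Mou} applied this idea to stable limits. For ballistic walks in low dimensions, Berger and Zeitouni \cite{BZ} and Rassoul-Agha and Sepp\"al\"ainen \cite{RS09} obtained concentration by counting the intersections of two walks in a common environment; see \cite{BSS,Sca} for weaker moment assumptions. For the present model, the quenched limit was established by Fribergh, Lions and Scali \cite{FLS} when $d\ge5$, and by De Ambroggio and Scali \cite{DS} in the remaining dimensions.

This paper gives a shorter proof of that theorem, the same in every dimension $d\ge2$. We take two results from \cite{FK}: the annealed limit, and a tail bound on the distance travelled before the first regeneration. No result of \cite{FLS} or \cite{DS} is used.

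\subsection{Definition of the model and main result}

Let $d\ge2$. An environment $\omega$ assigns a number $c_*(e)\in(0,\infty)$ to each nearest neighbour edge $e$ of $\Z^d$. Under $\bP$ these numbers are i.i.d., with
\[
\bP(c_*(e)\ge u)=L(u)u^{-\gamma},\qquad u>0,
\]
where $\gamma\in(0,1)$ and $L$ is slowly varying. Fix a bias $\ell=\lambda\vec\ell$, with $\lambda>0$ and $\vec\ell\in\mathbb S^{d-1}$. The quenched law $P_x^\omega$ is the law of the Markov chain $(X_t)_{t\ge0}$ that starts at $x$ and jumps from $y$ to a neighbour $z$ with probability
\[
p^\omega(y,z)=\frac{c_*([y,z])\,e^{(y+z)\cdot\ell}}{\sum_{w\sim y}c_*([y,w])\,e^{(y+w)\cdot\ell}}.
\]
The annealed law is $\PP_x=\bE[P_x^\omega(\cdot)]$, and $E_x^\omega$, $\EE_x$ are the corresponding expectations. Put
\[
m_n\coloneqq n^\gamma/L(n)=1/\bP(c_*(e)\ge n)\ge1,
\]
and write $D^d([0,T])$ for the space of c\`adl\`ag maps from $[0,T]$ to $\R^d$.

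\begin{theorem}\label{thm:main}
Let $d\ge2$. There are a deterministic $v_0\in\mathbb S^{d-1}$ with $v_0\cdot\vec\ell>0$, a constant $C_\infty>0$ and a deterministic $d\times d$ matrix $M_d$ of rank $d-1$ with the following property. For $\bP$-almost every $\omega$ and every $T>0$, under $P_0^\omega$,
\begin{align}
\left(\frac{X_{\lfloor nt\rfloor}}{m_n}\right)_{0\le t\le T}&\xrightarrow{(\mathrm d)}\left(v_0\,C_\infty^{-\gamma}\,\mathcal S_\gamma^{-1}(t)\right)_{0\le t\le T},\label{eq:main1}\\
\left(\frac{X_{\lfloor nt\rfloor}-(X_{\lfloor nt\rfloor}\cdot v_0)v_0}{\sqrt{m_n}}\right)_{0\le t\le T}&\xrightarrow{(\mathrm d)}\left(M_d\,B_{\mathcal S_\gamma^{-1}(t)}\right)_{0\le t\le T}\label{eq:main2}
\end{align}
in $D^d([0,T])$, for the uniform and the $J_1$ topology respectively. Here $\mathcal S_\gamma$ is a stable subordinator of index $\gamma$ and $B$ is an independent standard Brownian motion.
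\end{theorem}

The constants are those of the annealed result, which is our first input.

\begin{theorem}[{\cite[Theorem 1.1]{FK}}]\label{thm:annealed}
Let $d\ge2$. There are $v_0$, $C_\infty$, $M_d$ as above such that \eqref{eq:main1} and \eqref{eq:main2} hold under $\PP_0$ for every $T>0$.
\end{theorem}

\subsection{Strategy of the proof}

Regeneration times cut the walk into blocks $\xi_0,\xi_1,\dots$, and $\xi_1,\xi_2,\dots$ are i.i.d.\ under $\PP_0$. Following \cite{BS}, we show that the quenched expectation of a function $F$ of these blocks is close to its annealed expectation. The proof in \cite{DS} does so by revealing the environment site by site and cutting out a piece of the trajectory near each site. The durations of the blocks then need a separate argument, which shows that two walks rarely cross at a deep trap. Our proof differs in three ways.

\emph{We reveal blocks instead of sites.} Write $F-\EE_0F$ as a sum of martingale differences, one for each block, take the quenched expectation, and group the terms by the site $x$ where the block starts. In each group, a weight determined by the environment behind $x$ multiplies a centred and nearly local function of the environment ahead of $x$. Distant groups are therefore nearly orthogonal. A similar orthogonality is exact, and well known, for environments that are i.i.d.\ in space and time \cite{RS05}. The depth of a trap is part of the environment ahead, so it is automatically independent of the probability that two walks arrive at $x$.

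\emph{We count only common ladder points.} As in \cite{BZ,RS09,DS}, we are led to count meetings of two walks, and we use that two walks which stay apart behave as if their environments were independent. However, we only need meetings at sites that are records for both walks. The classical last exit decomposition bounds their number, with no need for the joint regeneration levels of \cite{RS09,FLS}. The probability of staying apart is estimated by Donsker's theorem.

\emph{We test the graph of the walk.} Deleting one block moves the rescaled space-time graph very little in Hausdorff distance, unless the block is a deep trap. So Theorem~\ref{thm:annealed} can be transferred as it stands, with no clock process to invert and no quenched tightness estimate.

\subsection{Problem simplification}

The blocks are defined in Section~\ref{sec:prelim}. They take values in a countable set $\Paths$ of finite paths. We denote the annealed law of $\xi_1$ by $\nu$, and write $\nu(f)=\sum_\zeta\nu(\zeta)f(\zeta)$. Theorem~\ref{thm:main} will follow from the next inequality.

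\begin{theorem}\label{thm:conc}
There is a constant $C$ such that the following holds. Let $N\ge1$, $F\colon\Paths^N\to[0,1]$ and $\rho\colon\Paths\to[0,1]$. Suppose that replacing any one argument $\zeta$ of $F$ by $\zeta'$ changes $F$ by at most $\rho(\zeta)+\rho(\zeta')$. Then
\[
\bE\Big|E_0^\omega[F(\xi_1,\dots,\xi_N)]-\EE_0[F(\xi_1,\dots,\xi_N)]\Big|\le C\sqrt{N^{7/8}\,\nu(\rho^2)}+\frac CN.
\]
\end{theorem}

The Efron--Stein inequality gives this bound with $N$ in place of $N^{7/8}$. The gain matters because $\nu(\rho^2)$ is of order $1/N$ in the application, for the Gaussian and for the stable part alike.

\paragraph{Structure of the paper.} Section~\ref{sec:prelim} sets up the regeneration structure. Section~\ref{sec:inter} bounds the number of common ladder points. Theorem~\ref{thm:conc} is proved in Section~\ref{sec:mart}, and Theorem~\ref{thm:main} in Section~\ref{sec:limits}.

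\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

\paragraph{Basic definitions.} Order and orient the coordinate vectors so that $e_1\cdot\vec\ell\ge\dots\ge e_d\cdot\vec\ell\ge0$. The \emph{level} of $x$ is $h(x)\coloneqq(x\cdot\vec\ell)/(e_1\cdot\vec\ell)$. One step changes the level by at most $1$, and $|h(x)|\le\sqrt d\,|x|$, where $|\cdot|$ is the Euclidean norm. Let $\mathcal B(x,r)\coloneqq\{y\in\Z^d:|y-x|\le r\}$.

An edge \emph{meets} a set if it has an endpoint in that set. Let $\mathcal R_x$ be the set of edges that meet $\{y:h(y)>h(x)\}$ and do not contain $x$, and let $\mathcal L_x$ be the set of all other edges. A random variable \emph{depends only on} a set of edges if it is a function of their conductances. Constants $c,C\in(0,\infty)$ may depend on the model and on the number $K$ below, and may change from line to line.

\paragraph{The marked walk.} We use the enhanced walk of \cite[Section 5.1]{FK}. Given $K>1$, call a site \emph{open} if all its edges satisfy $c_*(e)\in[1/K,K]$. For $y\sim z$ let
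\[
p_K^\omega(y,z)\coloneqq\frac{(c_*([y,z])\wedge K^{-1})\,e^{(y+z)\cdot\ell}}{\sum_{w\sim y}(c_*([y,w])\vee K)\,e^{(y+w)\cdot\ell}}\in\big(0,p^\omega(y,z)\big).
\]
From $y$, the walk steps to $z$ with mark $1$ with probability $p_K^\omega(y,z)$, and with mark $0$ with probability $p^\omega(y,z)-p_K^\omega(y,z)$. This does not alter the law of $X$. From now on all walks and paths carry marks, and $\theta_t$ is the time shift.

For a finite path $\sigma$ from $x$, let $P_x^\omega(\sigma)$ be the probability that the walk begins with $\sigma$. It is positive and depends only on the edges meeting $\sigma$. Let $\Paths$ be the set of finite paths from $0$ with at least one step. For $\zeta\in\Paths$, we write $|\zeta|$ for the number of steps and $\|\zeta\|$ for the largest norm of a site of $\zeta$.

\subsection{Regeneration times}

As in \cite{FK}, let
\[
D\coloneqq\inf\big\{t\ge1:\ h(X_t)\le h(X_0),\ \text{ or }\ |X_{t-1}-X_0|\le1\text{ and step $t$ has mark }0\big\}.
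\]
A finite path is \emph{free} if $D$ does not occur along it. Let $\hP_x^\omega$ be the law of the walk from $x$ after the conductances of the edges at $x$ have been reset to $K$. For a free path $\sigma$ from $x$,
\begin{equation}\label{eq:free}
\hP_x^\omega(\sigma)\text{ depends only on the edges of $\mathcal R_x$ meeting $\sigma$, and equals $P_x^\omega(\sigma)$ if $x$ is open.}
\end{equation}
Indeed, $\sigma$ stays above level $h(x)$ after time $0$, its steps from $x$ and from the neighbours of $x$ have mark $1$, and $p_K^\omega$ does not change when a conductance varies within $[1/K,K]$. By passing to the limit, the restriction of $\hP_x^\omega$ to $\{D=\infty\}$ depends only on $\mathcal R_x$, and it agrees with that of $P_x^\omega$ if $x$ is open.

We call $t\ge1$ a \emph{ladder time}, and $X_t$ a \emph{ladder point}, if $X_t$ is open and $h(X_s)\le h(X_t)-1$ for all $s<t$. A ladder time $t$ is a \emph{regeneration time} if $D\circ\theta_t=\infty$. Let $\tau_1<\tau_2<\cdots$ be the regeneration times and $\tau_0\coloneqq0$. The \emph{block} $\xi_k\in\Paths$ is the path of the walk between times $\tau_k$ and $\tau_{k+1}$, translated to start at $0$. Our second input is the following.

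\begin{theorem}[{\cite[Theorems 3.1 and 5.1, Lemma 6.1]{FK}}]\label{thm:tail}
For every $M>0$ and all sufficiently large $K$, we have $\tau_1<\infty$ $\PP_0$-almost surely, and $\PP_0(\|\xi_0\|>r)\le Cr^{-M}$ for all $r\ge1$.
\end{theorem}

In \cite{FK} this is proved for a time $\tau$ such that $X_\tau$ is open, $X_\tau$ is reached from a record level by two steps $e_1$, and $D\circ\theta_\tau=\infty$. Such a time is a regeneration time in our sense, so $\tau_1\le\tau$. The bound there is stated for boxes with polynomially related sides, which is equivalent because $M$ is arbitrary.

We fix $M\coloneqq24(d+1)$, and a corresponding $K$ for which $\bP(0\text{ is open})>0$. The rest of this section adapts the usual renewal argument \cite{SZ,FK} to our needs.

\begin{lemma}\label{lem:splice}
Let $0\le s<t$ with $h(X_s)\le h(X_t)-1$. If $D\circ\theta_s>t-s$, then $s+D\circ\theta_s\ge t+D\circ\theta_t$. In particular, if $t$ is a regeneration time and $s<t$, then $D\circ\theta_s=\infty$ if and only if $D\circ\theta_s>t-s$.
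\end{lemma}

\begin{proof}
Strictly between times $t$ and $t+D\circ\theta_t$, the walk is above level $h(X_s)+1$, hence at distance more than $1$ from $X_s$. Moreover, step $t+1$ has mark $1$ unless $D\circ\theta_t=1$.
\end{proof}

Define
\[
\alpha_x\coloneqq P_0^\omega(x\text{ is a ladder point}),\qquad
\nu_x^\omega(\zeta)\coloneqq\hP_x^\omega(D=\infty,\ \xi_0=\zeta),\qquad
\eta\coloneqq\bE\big[\hP_0^\omega(D=\infty)\big].
\]
Under $\hP_x^\omega$, openness refers to the modified environment. Thus $\nu_x^\omega$ is a measure on $\Paths$ of mass at most $1$ that depends only on $\mathcal R_x$. For a list $\bz=(\zeta_0,\dots,\zeta_{k-1})$ of $k\ge1$ paths in $\Paths$, we write $\bz\to x$ if their concatenation ends at $x$.

\begin{lemma}\label{lem:factor}
\begin{enumerate}
\item[(i)] Each list $\bz\to x$ has a weight $a(\bz)\ge0$, depending only on $\mathcal L_x$, such that
\begin{equation}\label{eq:factor}
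\begin{split}
P_0^\omega\big((\xi_0,\dots,\xi_{k-1})=\bz\big)&=a(\bz)\,\hP_x^\omega(D=\infty),\\
P_0^\omega\big((\xi_0,\dots,\xi_{k-1})=\bz,\ \xi_k=\zeta\big)&=a(\bz)\,\nu_x^\omega(\zeta).
\end{split}
\end{equation}
Moreover, $\sum_{\bz\to x}a(\bz)=\alpha_x$, where the sum is over lists of all lengths.
\item[(ii)] We have $\eta>0$. Under $\PP_0$, the blocks $\xi_1,\xi_2,\dots$ are i.i.d.\ with law $\nu=\eta^{-1}\bE[\nu_0^\omega]$, and their concatenation has law $\eta^{-1}\bE[\hP_0^\omega(\,\cdot\,,D=\infty)]$. Also $\nu(\|\zeta\|>r)\le Cr^{-M}$ for $r\ge1$.
\item[(iii)] The displacement $X_{\tau_2}-X_{\tau_1}$ has a mean $v$ with $h(v)\ge1$, and its law is not supported on the line $\R v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\pi$ be the concatenation of $\bz$, and $t$ its number of steps. Set $a(\bz)\coloneqq P_0^\omega(\pi)$ if $t$ is a ladder time of $\pi$ and the $k-1$ junction times of the list are exactly the ladder times $s<t$ with $D\circ\theta_s>t-s$. Otherwise set $a(\bz)\coloneqq0$. The weight vanishes unless $\pi$ stays at levels at most $h(x)-1$ before time $t$, in which case every edge meeting $\pi$ lies in $\mathcal L_x$. So $a(\bz)$ depends only on $\mathcal L_x$. A path that reaches $x$ at a ladder time is cut into a list in exactly one such way, which gives the formula for $\alpha_x$.

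By Lemma~\ref{lem:splice}, $(\xi_0,\dots,\xi_{k-1})=\bz$ holds if and only if $a(\bz)>0$, the walk begins with $\pi$, and $D\circ\theta_t=\infty$. The later regeneration times are then those of the shifted walk. The Markov property and \eqref{eq:free} give
\begin{equation}\label{eq:markov}
P_0^\omega\big((\xi_0,\dots,\xi_{k-1})=\bz,\ X_{t+\cdot}\in\cdot\,\big)=a(\bz)\,\hP_x^\omega(\,\cdot\,,D=\infty),
\end{equation}
and \eqref{eq:factor} follows.

(ii) The two factors on the right of \eqref{eq:factor} and \eqref{eq:markov} are independent under $\bP$. Since $\tau_1<\infty$ almost surely, averaging \eqref{eq:factor} shows that $\eta>0$. By \eqref{eq:free},
\[
\eta^{-1}\bE[\nu_0^\omega]=\PP_0(\xi_0\in\cdot\mid0\text{ is open},\ D=\infty).
\]
By Theorem~\ref{thm:tail}, this is a probability measure with the stated tail. The other claims follow by averaging \eqref{eq:factor} and \eqref{eq:markov}, inductively in $k$.

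(iii) Every block raises the level by at least $1$. With positive probability, the walk takes the steps $e_1,e_1,e_1,e_2,e_1$ with mark $1$ through open sites, and then $D\circ\theta_5=\infty$. In that case $1$, $2$ and $5$ are regeneration times, by Lemma~\ref{lem:splice}. So $e_1$ and $2e_1+e_2$ are both sums of displacements of blocks in the support of $\nu$.
\end{proof}

The measure $\nu_x^\omega$ depends on a whole half-space, but only weakly on distant edges. Let $\nu_{x,r}^\omega$ be its conditional expectation given the conductances of the edges meeting $\mathcal B(x,r)$. It has mass at most $1$ and mean $\eta\nu$, and it depends only on the edges of $\mathcal R_x$ meeting $\mathcal B(x,r)$.

\begin{lemma}\label{lem:local}
For $r\ge1$, we have $\bE\sum_\zeta|\nu_x^\omega(\zeta)-\nu_{x,r}^\omega(\zeta)|\le Cr^{-M}$.
\end{lemma}

\begin{proof}
Take $x=0$. Let $\omega'$ be obtained from $\omega$ by resampling all edges that do not meet $\mathcal B(0,r)$. By Jensen's inequality, it suffices to bound $\bE\sum_\zeta|\nu_0^\omega(\zeta)-\nu_0^{\omega'}(\zeta)|$. The sum is independent of the edges at $0$, so we may condition on $0$ being open. Then $\nu_0^\omega(\zeta)=P_0^\omega(D=\infty,\xi_0=\zeta)$, and likewise for $\omega'$.

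Couple walks in $\omega$ and $\omega'$ so that they agree until they leave $\mathcal B(0,r)$. By Theorem~\ref{thm:tail}, outside an event of probability $Cr^{-M}$, their first regeneration times $\tau_1,\tau_1'$ both come before this exit. Say $\tau_1\le\tau_1'$. Up to time $\tau_1'$, the walks have the same path and the same ladder times. If $\tau_1<\tau_1'$, Lemma~\ref{lem:splice} would make $\tau_1$ a regeneration time of the second walk. Hence the first blocks coincide. By the same lemma with $s=0$, the event $\{D=\infty\}$ holds for both walks or for neither.
\end{proof}

\section{The intersection structure}\label{sec:inter}

Consider two walks from $0$ that move independently in the same environment. The annealed probability that $x$ is a ladder point of both is $\bE[\alpha_x^2]$. This section proves the following bound.

\begin{proposition}\label{prop:inter}
For all $n\ge1$, we have $\displaystyle\sum_{x:\,h(x)\le n}\bE[\alpha_x^2]\le Cn^{3/4}$.
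\end{proposition}

We begin with a statement about i.i.d.\ blocks, in which the environment plays no role.

\begin{lemma}\label{lem:sep}
There are $c>0$ and paths $\pi_1,\pi_2$, each a concatenation of blocks in the support of $\nu$, with the following property. Let $n\ge1$, and continue each $\pi_i$ by a path $\sigma_i$ made of $n$ blocks, all $2n$ blocks being independent with law $\nu$. Then, with probability at least $cn^{-3/4}$,
\begin{equation}\label{eq:apart}
\operatorname{dist}(\sigma_1,\pi_2\cup\sigma_2)>1\quad\text{and}\quad\operatorname{dist}(\sigma_2,\pi_1)>1.
\end{equation}
\end{lemma}

\begin{proof}
Take two independent infinite concatenations of i.i.d.\ blocks with law $\nu$, both started at $0$. Number the blocks from $0$, and let $S_k^{(i)}$ be the starting point of block $k$ in concatenation $i$. By Lemma~\ref{lem:factor}(iii), there is a vector $u\perp v$ such that
\[
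V_k\coloneqq u\cdot\big(S_k^{(1)}-S_k^{(2)}\big)
\]
is a centred random walk whose steps have variance $1$. Let $t_0\coloneqq0$ and $t_j\coloneqq b\Lambda^j$ for $j\ge1$. The integers $\Lambda\ge2$ and $b$ will be chosen large, in this order. In this proof, $C$ does not depend on $b$.

\step{Step 1: One event for each scale.} Let $G_j$ be the event that, for $i=1,2$, all blocks with index in $[t_{j-1},t_j)$ satisfy $\|\zeta\|\le t_j^{1/10}$, and
\[
\big|S_l^{(i)}-S_k^{(i)}-(l-k)v\big|\le t_j^{1/10}\sqrt{l-k}\qquad\text{for all }t_{j-1}\le k<l\le t_j.
\]
Since $M>30$, the Marcinkiewicz--Zygmund inequality bounds the $30$th moment of the left side by $C(l-k)^{15}$. A union bound gives $P(G_j^c)\le Ct_j^2\,t_j^{-3}=C/t_j$. Define $E_1\coloneqq G_1\cap\{V_{t_1}\ge\sqrt{t_1}\}$ and, for $j\ge2$,
\[
E_j\coloneqq G_j\cap\Big\{\min_{t_{j-1}\le k\le t_j}(V_k-V_{t_{j-1}})\ge-\tfrac12\sqrt{t_{j-1}},\quad V_{t_j}-V_{t_{j-1}}\ge\sqrt{t_j}\Big\}.
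\]
These events involve disjoint sets of blocks, so they are independent. Let $\beta$ be a standard real Brownian motion. By Donsker's theorem and the reflection principle, as $b\to\infty$ and uniformly in $j\ge2$,
\[
P(E_j)\longrightarrow P\Big(\min_{[0,\Lambda-1]}\beta\ge-\tfrac12,\ \beta_{\Lambda-1}\ge\sqrt\Lambda\Big)=P\big(\sqrt\Lambda\le\beta_{\Lambda-1}\le\sqrt\Lambda+1\big).
\]
The right side is asymptotic to $(2\pi e\Lambda)^{-1/2}$, so we can fix $\Lambda$ for which it exceeds $\Lambda^{-3/4}$. For all large $b$ we then have $P(E_j)\ge\Lambda^{-3/4}$ for every $j\ge2$, and $P(E_1)>0$ by the central limit theorem.

\step{Step 2: These events keep the paths apart.} Assume $E_1\cap\dots\cap E_J$, and let $2\le j\le J$. Then
\begin{equation}\label{eq:Vlower}
V_l\ge\tfrac12\sqrt{t_{j-1}}=\tfrac12\sqrt{t_j/\Lambda}\qquad\text{for }t_{j-1}\le l\le t_j.
\end{equation}
Summing the bounds in $G_1,\dots,G_j$ also gives
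\begin{equation}\label{eq:modulus}
\big|S_l^{(i)}-S_k^{(i)}-(l-k)v\big|\le Ct_j^{1/10}\sqrt{l-k}\qquad\text{for }0\le k\le l\le t_j.
\end{equation}
Suppose that block $k$ of concatenation $i$ comes within distance $1$ of block $l$ of the other concatenation $i'$, where $k\le l$ and $t_{j-1}\le l<t_j$. Then $|S_k^{(i)}-S_l^{(i')}|\le3t_j^{1/10}$. By \eqref{eq:modulus}, these two points are within $Ct_j^{3/5}$ of $kv$ and $lv$ respectively, so $l-k\le Ct_j^{3/5}$. Using \eqref{eq:modulus} again, and $u\cdot v=0$,
\[
|V_l|\le\big|u\cdot(S_l^{(i)}-S_k^{(i)})\big|+\big|u\cdot(S_k^{(i)}-S_l^{(i')})\big|\le Ct_j^{2/5}.
\]
For large $b$ this contradicts \eqref{eq:Vlower}. So two blocks of index less than $t_J$, one from each concatenation, can be within distance $1$ only if both indices are less than $t_1$.

\step{Step 3: Conclusion.} Fix a realisation of the first $t_1$ blocks of both concatenations that belongs to $E_1$ and has positive probability. This defines $\pi_1$ and $\pi_2$. Let $J$ be the least index with $t_J\ge t_1+n$. Then \eqref{eq:apart} holds on $E_2\cap\dots\cap E_J$, an event of probability at least $(t_J/t_1)^{-3/4}\ge cn^{-3/4}$.
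\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inter}]
Let $x_i$ be the endpoint of $\pi_i$, and let $\kappa$ be the number of sites of $\pi_1$. By monotonicity, we may assume that $n$ is an integer with $n\ge h(x_1)\vee h(x_2)$.

We say that two walks from a site $x$ \emph{escape} if both go above level $h(x)+n$, and their paths, stopped when they first do so, are free and share at most $\kappa$ sites. Let
\[
q_x^\omega\coloneqq\hP_x^\omega\otimes\hP_x^\omega(\text{the walks escape}),\qquad q\coloneqq\bE[q_0^\omega].
\]
By \eqref{eq:free}, $q_x^\omega$ depends only on $\mathcal R_x$. It is therefore independent of $\alpha_x$.

\step{Step 1: Last exit decomposition.} Run two independent walks from $0$ in $\omega$. Call a site $x$ with $h(x)\le n$ \emph{final} if it is a ladder point of both walks and they escape from their first visits to $x$. By the strong Markov property and \eqref{eq:free}, this has quenched probability $\alpha_x^2q_x^\omega$.

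There are at most $\kappa$ final sites. Indeed, if $x$ is the lowest one, then both walks visit every other final site after $x$ and before going above level $n$. So all final sites are among the sites shared during the escape from $x$. Taking expectations,
\begin{equation}\label{eq:lastexit}
q\sum_{x:\,h(x)\le n}\bE[\alpha_x^2]\le\kappa.
\end{equation}

\step{Step 2: The probability of escaping.} Let $\Sigma$ be the set of pairs $(\sigma_1,\sigma_2)$ satisfying \eqref{eq:apart}, where $\sigma_i$ is a free path from $x_i$ that ends when it first goes above level $n$. A concatenation of blocks started at $x_i$ goes above level $n$ within $n$ blocks. Hence Lemma~\ref{lem:sep} and Lemma~\ref{lem:factor}(ii) give
\begin{equation}\label{eq:indep}
\sum_{(\sigma_1,\sigma_2)\in\Sigma}\bE\big[\hP_{x_1}^\omega(\sigma_1)\big]\,\bE\big[\hP_{x_2}^\omega(\sigma_2)\big]\ge\eta^2cn^{-3/4}.
\end{equation}

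Fix $(\sigma_1,\sigma_2)\in\Sigma$. Being made of blocks in the support of $\nu$, the path $\pi_i$ is free and stays at levels at most $h(x_i)-1$ before it ends. By Lemma~\ref{lem:splice}, the concatenation $\pi_i\sigma_i$ is free. By \eqref{eq:apart}, two walks that begin with $\pi_1\sigma_1$ and $\pi_2\sigma_2$ escape from $0$. By \eqref{eq:free},
\[
\hP_0^\omega(\pi_1\sigma_1)\,\hP_0^\omega(\pi_2\sigma_2)\ge w\,\hP_{x_1}^\omega(\sigma_1)\,\hP_{x_2}^\omega(\sigma_2),\qquad
w\coloneqq\hP_0^\omega(\pi_1)\,\hP_0^\omega(\pi_2)\,\mathds 1_{\{x_1,x_2\text{ open}\}}.
\]
The three factors on the right of the inequality are independent. Indeed, $w$ depends only on the edges meeting $\pi_1\cup\pi_2$, and $\hP_{x_i}^\omega(\sigma_i)$ depends only on the edges of $\mathcal R_{x_i}$ meeting $\sigma_i$. The latter edges do not meet $\pi_i$, because the edges meeting $\pi_i$ lie in $\mathcal L_{x_i}$. They do not meet the path of the other walk either, by \eqref{eq:apart}.

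Finally, $\bE[w]$ is positive and does not depend on $n$. Summing over $\Sigma$ and using \eqref{eq:indep}, we get $q\ge cn^{-3/4}$. Together with \eqref{eq:lastexit}, this proves the proposition.
\end{proof}

\section{Martingale difference and concentration}\label{sec:mart}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
We write $F$ for $F(\xi_1,\dots,\xi_N)$.

\step{Step 1: Martingale differences over the blocks.} Let $F_k(\zeta_1,\dots,\zeta_k)$ be the integral of $F$ over its last $N-k$ arguments with respect to $\nu^{\otimes(N-k)}$, and let $f_k\coloneqq F_k-F_{k-1}$. Then $F-\EE_0[F]=\sum_{k=1}^Nf_k(\xi_1,\dots,\xi_k)$. As a function of its last argument $\zeta$, each $f_k$ has mean zero under $\nu$, and its absolute value is at most
\[
\bar\rho(\zeta)\coloneqq1\wedge\big(\rho(\zeta)+\nu(\rho)\big).
\]
Note that $\nu(\bar\rho^2)\le4\nu(\rho^2)$. We take quenched expectations and sort the terms by the value $x$ of $X_{\tau_k}$. By \eqref{eq:factor}, for almost every $\omega$,
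\begin{equation}\label{eq:expansion}
E_0^\omega[F]-\EE_0[F]=\sum_x\sum_\zeta g_x(\zeta)\,\nu_x^\omega(\zeta),
\end{equation}
where
\[
g_x(\zeta)\coloneqq\sum_{k=1}^N\ \sum_{\bz=(\zeta_0,\dots,\zeta_{k-1})\to x}a(\bz)\,f_k(\zeta_1,\dots,\zeta_{k-1},\zeta).
\]
Let $A_x$ be the same double sum with $f_k$ replaced by $1$. Both $g_x$ and $A_x$ depend only on $\mathcal L_x$, and
\begin{equation}\label{eq:gprops}
\nu(g_x)=0,\qquad|g_x|\le A_x\,\bar\rho,\qquad A_x\le\alpha_x,\qquad
\eta\,\bE[A_x]=\PP_0\big(x\in\{X_{\tau_1},\dots,X_{\tau_N}\}\big).
\end{equation}
In particular $\sum_x\bE[A_x]=N/\eta$, so \eqref{eq:expansion} converges absolutely in $L^1(\bP)$.

\step{Step 2: Localisation.} Let $r\coloneqq N^{1/(8(d+1))}$, so that $r^{-M}=N^{-3}$, and let $H\coloneqq\sqrt d\,Nr$. Set
\[
Y_x\coloneqq\sum_\zeta g_x(\zeta)\,\nu_{x,r}^\omega(\zeta).
\]
The weight $A_x$ is independent of $(\nu_x^\omega,\nu_{x,r}^\omega)$. By Lemma~\ref{lem:local}, replacing \eqref{eq:expansion} by $\sum_xY_x$ causes an error in $L^1(\bP)$ of at most $Cr^{-M}\sum_x\bE[A_x]\le CN^{-2}$.

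Next, $h(X_{\tau_N})>H$ forces $\|\xi_k\|>r$ for some $k<N$. Hence
\[
\sum_{h(x)>H}\bE|Y_x|\le\sum_{h(x)>H}\eta\,\bE[A_x]\le N\,\PP_0\big(h(X_{\tau_N})>H\big)\le CN^2r^{-M}=\frac CN.
\]
It remains to bound $\sum_{h(x)\le H}Y_x$.

\step{Step 3: Orthogonality.} Suppose that $|x-y|>2r+1$, and say $h(x)\le h(y)$. Consider the edges of $\mathcal R_y$ that meet $\mathcal B(y,r)$. They do not meet $\mathcal B(x,r)$, and they belong neither to $\mathcal L_x$ nor to $\mathcal L_y$. So $Y_x$ and $g_y$ do not depend on them, whereas $\nu_{y,r}^\omega$ depends only on them. Integrating over these edges first, we get
\[
\bE[Y_xY_y]=\eta\,\bE[Y_x\,\nu(g_y)]=0.
\]

\step{Step 4: Reduction to common ladder points.} Since $\nu_{x,r}^\omega$ has mass at most $1$, the Cauchy--Schwarz inequality and \eqref{eq:gprops} give $Y_x^2\le\alpha_x^2\sum_\zeta\bar\rho(\zeta)^2\nu_{x,r}^\omega(\zeta)$. The two factors are independent, so
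\[
\bE[Y_x^2]\le4\,\nu(\rho^2)\,\bE[\alpha_x^2].
\]
By Step 3, the inequality $2Y_xY_y\le Y_x^2+Y_y^2$ and Proposition~\ref{prop:inter},
\[
\bE\Big[\Big(\sum_{h(x)\le H}Y_x\Big)^2\Big]\le Cr^d\sum_{h(x)\le H}\bE[Y_x^2]\le Cr^dH^{3/4}\nu(\rho^2)\le CN^{7/8}\nu(\rho^2).
\]
Taking the square root and adding the errors from Step 2 completes the proof.
\end{proof}

\section{Proof of quenched limits}\label{sec:limits}

We need two more lemmas. The first is our only estimate on the duration of a block, and it can be read off from the annealed theorem.

\begin{lemma}\label{lem:clock}
For all $n\ge1$, we have $\nu\big(1\wedge(|\zeta|/n)\big)\le C/m_n$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large. By Theorem~\ref{thm:annealed}, $h(X_n)/m_n$ converges in law to an almost surely positive variable. So there is $\delta>0$ with $\PP_0(h(X_n)>\delta m_n)\ge3/4$. Let $k\coloneqq\lfloor\delta m_n/(2h(v))\rfloor$. The law of large numbers gives $\PP_0(h(X_{\tau_{k+1}})\le\delta m_n)\ge3/4$. When both events occur, $\tau_{k+1}<n$. Therefore
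\[
\nu\big(e^{-|\zeta|/n}\big)^k=\EE_0\big[e^{-(\tau_{k+1}-\tau_1)/n}\big]\ge\frac1{2e},
\]
which gives $\nu(1-e^{-|\zeta|/n})\le\log(2e)/k$. To finish, use $1\wedge s\le2(1-e^{-s})$ for $s\ge0$.
\end{proof}

Let $\mathcal C$ be the space of continuous maps from $[0,\infty)$ to $\R^{2d}$, with locally uniform convergence. We identify each map with its graph in $\R^{1+2d}$. For $z\in\R^{1+2d}$ and a nonempty set $G\subset\R^{1+2d}$, let
\[
\phi_z(G)\coloneqq1\wedge\operatorname{dist}(z,G).
\]
A \emph{test function} is a finite product of functions $\phi_z$ with $z$ rational. There are countably many test functions. The second lemma is a form of a standard fact about convergence of closed sets (see \cite{Beer} for background), and we include its proof.

\begin{lemma}\label{lem:graph}
Let $Q_n,Q$ be probability measures on $\mathcal C$. If $\int F\,dQ_n\to\int F\,dQ$ for every test function $F$, then $Q_n\to Q$ weakly.
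\end{lemma}

\begin{proof}
The map $\Phi=(\phi_z)_{z\text{ rational}}$ from $\mathcal C$ to a countable product of copies of $[0,1]$ is continuous. By the Stone--Weierstrass theorem, $Q_n\circ\Phi^{-1}\to Q\circ\Phi^{-1}$ weakly. By the portmanteau theorem, it is now enough to show that $\Phi$ is a homeomorphism onto its image.

Suppose that $\Phi(g_n)\to\Phi(g)$. Then $\phi_z(g_n)\to\phi_z(g)$ for every $z$, since these functions are $1$-Lipschitz in $z$. If $g_n\not\to g$ in $\mathcal C$, then along a subsequence there are $t_n\to t$ and $\varepsilon>0$ with $|g_n(t_n)-g(t)|>\varepsilon$. Since $\phi_{(t,g(t))}(g_n)\to0$, there are also $s_n\to t$ with $g_n(s_n)\to g(t)$. The intermediate value theorem gives $t_n'\to t$ with $|g_n(t_n')-g(t)|=\varepsilon$. A limit point $z$ of $(t_n',g_n(t_n'))$ then satisfies $\phi_z(g)=0$ without lying on the graph of $g$. This is impossible, as the graph is closed.
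\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Extend $X$ to real times by linear interpolation, and let $\Pi x\coloneqq x-(x\cdot v_0)v_0$. Define
\[
U_n(t)\coloneqq\Big(\frac{X_{nt}}{m_n},\frac{\Pi X_{nt}}{\sqrt{m_n}}\Big),\qquad
\Theta_n(t,x)\coloneqq\Big(\frac tn,\frac x{m_n},\frac{\Pi x}{\sqrt{m_n}}\Big).
\]
The graph of $U_n$ is the image under the linear map $\Theta_n$ of the space-time graph of $X$. We claim that, for every test function $F$ and almost every $\omega$,
\begin{equation}\label{eq:claim}
E_0^\omega[F(U_n)]-\EE_0[F(U_n)]\longrightarrow0.
\end{equation}
Fix $F=\phi_{z_1}\cdots\phi_{z_k}$, and allow constants to depend on $F$. This function is $k$-Lipschitz for the Hausdorff distance, and it ignores all points of norm at least $R\coloneqq1+\max_i|z_i|$.

\step{Step 1: Reduction to a function of the blocks.} Let $N\coloneqq\lceil\sqrt d\,Rm_n\rceil$. Define $F^{(n)}(\zeta_1,\dots,\zeta_N)$ by concatenating these paths, applying $\Theta_n$ to the space-time graph, and evaluating $F$.

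Deleting a path $\zeta$ from a concatenation collapses the corresponding part of the graph to its initial point, and translates everything after it. After applying $\Theta_n$, no point has moved by more than $|\zeta|/n+2\|\zeta\|/\sqrt{m_n}$. So the value of $F$ changes by at most
\[
\rho_n(\zeta)\coloneqq1\wedge k\Big(\frac{|\zeta|}n+\frac{2\|\zeta\|}{\sqrt{m_n}}\Big).
\]
A replacement amounts to a deletion and an insertion, so $F^{(n)}$ and $\rho_n$ satisfy the hypothesis of Theorem~\ref{thm:conc}.

After its first $N$ blocks, the concatenation of $\xi_1,\xi_2,\dots$ stays at levels at least $N$. The image under $\Theta_n$ of this later part has norm at least $R$, so $F$ ignores it. Deleting $\xi_0$ from the walk therefore gives
\begin{equation}\label{eq:first}
\big|F(U_n)-F^{(n)}(\xi_1,\dots,\xi_N)\big|\le\rho_n(\xi_0).
\end{equation}

\step{Step 2: Convergence along a subsequence.} Lemma~\ref{lem:clock} and the bound $\nu(\|\zeta\|^2)<\infty$ give $\nu(\rho_n^2)\le C/m_n$. By Theorem~\ref{thm:conc},
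\[
\bE\big|E_0^\omega[F^{(n)}]-\EE_0[F^{(n)}]\big|\le Cm_n^{-1/16}.
\]
Since $m_n=n^{\gamma+o(1)}$, this is summable along $n_j\coloneqq j^{\lceil17/\gamma\rceil}$. So the difference tends to $0$ almost surely along $(n_j)$. By bounded convergence, the right side of \eqref{eq:first} tends to $0$ in annealed mean, and in quenched mean for almost every $\omega$. This proves \eqref{eq:claim} along $(n_j)$.

\step{Step 3: Filling the gaps.} For $n_j\le n<n_{j+1}$, the graph of $U_n$ is the image of the graph of $U_{n_j}$ under a diagonal matrix with entries $n_j/n$, $m_{n_j}/m_n$ and $\sqrt{m_{n_j}/m_n}$. As $n_{j+1}/n_j\to1$ and $m_n$ is regularly varying, this matrix and its inverse are within some $\varepsilon_j\to0$ of the identity in operator norm. Only points of norm less than $R$ matter, so
\[
|F(U_n)-F(U_{n_j})|\le kR\varepsilon_j
\]
for every trajectory. This proves \eqref{eq:claim}.

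\step{Step 4: Identification of the limit.} Fix $\omega$ for which \eqref{eq:claim} holds for all test functions; almost every $\omega$ qualifies. The two $\R^d$-valued components of $U_n$ are uniformly within $m_n^{-1/2}$ of the processes on the left of \eqref{eq:main1} and \eqref{eq:main2}, and the processes on the right are continuous. By Theorem~\ref{thm:annealed}, each component converges in annealed law to the corresponding limit, for locally uniform convergence. In particular, the annealed laws of $U_n$ are tight in $\mathcal C$.

Every subsequence thus has a further subsequence along which the annealed law of $U_n$ converges to some $Q$. By \eqref{eq:claim} and Lemma~\ref{lem:graph}, the quenched law converges to $Q$ along the same subsequence. Whatever the subsequence, the two marginals of $Q$ are the laws on the right of \eqref{eq:main1} and \eqref{eq:main2}. Hence, under $P_0^\omega$, each component of $U_n$ converges in law to its limit for locally uniform convergence. Restricting to $[0,T]$ and undoing the interpolation gives \eqref{eq:main1} and \eqref{eq:main2}.
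\end{proof}

\end{document}
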